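\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The massive harmonic explorer with general mass:\\ absolute continuity and scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
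\maketitle

\begin{abstract}
Papon proved that the massive harmonic explorer converges to massive SLE$_4$ when the domain is bounded and the mass is a bounded continuous function. We extend this to arbitrary simply connected domains and to masses given by measures, and we identify all subsequential limits for killing rates of bounded energy. The half-plane with constant mass is covered, locally uniformly in time. For killing supported away from the boundary, no bound on the rates is needed. The main tool is a deterministic inequality along the path. It shows that, on the lattice, the density of the massive explorer with respect to the massless one is bounded in every $L^p$ uniformly in the mesh, which answers a question left open by Papon.
\end{abstract}

\section{Introduction}

Interfaces of many critical planar lattice models converge to SLE curves. If a parameter is moved off its critical value at a rate tuned to the mesh, conformal invariance is lost, but a non-trivial limit may survive. Makarov and Smirnov \cite{MS} proposed to describe such limits through massive versions of the critical martingale observables; see also \cite{BBC}. The resulting curves are called massive SLE. Convergence has since been proved for loop-erased random walk \cite{CW,BHS} and for FK--Ising interfaces \cite{OAI}. A near-critical limit may be absolutely continuous with respect to the critical one \cite{CW,Feng}, or singular, as for percolation \cite{NW}.

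The harmonic explorer converges to SLE$_4$ by a theorem of Schramm and Sheffield \cite{SS}. For its massive version, the strongest result we know of is due to Papon \cite{P1}: it converges to massive SLE$_4$ if the domain is bounded and the mass is bounded and continuous. In \cite{P2} she studies the limit for conformal images of such pairs, and remarks that this class of masses is probably not optimal. The class contains neither the half-plane with constant mass nor any singular mass. It is also left open in \cite{P1} whether the two explorers can be compared on the lattice by a well-behaved density. We address these points here.

\subsection{Main results}

Let $\Omega_\delta$ be a domain in the triangular lattice of mesh $\delta$, with signs $+1$ and $-1$ on the two boundary arcs between $a_\delta$ and $b_\delta$. Give each inner vertex $v$ a \emph{rate} $\mu_\delta(v)\ge0$, and consider the random walk that is killed at $v$ with probability $\mu_\delta(v)/(2\sqrt3+\mu_\delta(v))$. The massive harmonic explorer is a path from $a_\delta$ to $b_\delta$ that keeps $+1$ on its left and $-1$ on its right. When it meets a vertex without a sign, a killed walk is started there. The vertex takes the first sign that the walk finds, or a fair random sign if the walk is killed first. A mass function $m$ corresponds to $\mu_\delta(v)\approx\frac{\sqrt3}{2}\delta^2m^2(v)$.

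Let $u_\delta(v)$ be the probability that the walk from $v$ survives until it reaches $\partial\Omega_\delta$. The \emph{energy} of the rates is
\[
\cE_\delta:=\sum_v\mu_\delta(v)\,(1-u_\delta(v))\ \le\ \sum_v\mu_\delta(v).
\]
We first state the main result informally. The precise version is Theorem \ref{thm:precise}.

\begin{theorem}\label{thm:main}
Let $(\Omega_\delta,a_\delta,b_\delta)$ approximate $(\Omega,a,b)$, where $\Omega\ne\mathbb C$ is any simply connected domain. Suppose that $\sup_\delta\cE_\delta<\infty$ and that $u_\delta\to u$; the latter always holds along a subsequence. Then $\mu:=\Delta u/u$ is a Radon measure, and the massive harmonic explorer converges to massive SLE$_4$ from $a$ to $b$ with mass measure $\mu$. If the energy is bounded only away from $b$, convergence holds until the curve enters any prescribed neighbourhood of $b$.
\end{theorem}

Massive SLE$_4$ with mass measure $\mu$ is the Loewner evolution driven by
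\begin{equation}\label{eq:SDE}
dW_t=2\,dB_t-F_t\,dt,\qquad F_t:=\pi\int_{\Omega_t}P_t\,h^\mu_t\,d\mu .
\end{equation}
Here $\Omega_t$ is the slit domain, $P_t$ is its Poisson kernel at the tip, and $h_t^\mu$ solves $\Delta h=h\mu$ in $\Omega_t$ with boundary values $\pm1$. For bounded $\Omega$ and $\mu=m^2dz$ with $m$ bounded, this is the equation of \cite{MS,P1}. There the mass is carried by $P_t$ instead of $h_t$, which gives the same integral by symmetry of the massive Green function, and \cite{P1} uses boundary values $\pm\frac12$.

\begin{corollary}\label{cor:examples}
The explorer converges to massive SLE$_4$ in each of the following cases.
\begin{enumerate}
\item[(a)] The rates are $\mu_\delta(v)=\frac{\sqrt3}2\delta^2m_\delta^2(v)$, their sum is bounded, and the step functions $m_\delta^2$ converge weakly in $L^1_\loc(\Omega)$ to $m^2$. The mass measure is $m^2dz$.
\item[(b)] The rates are $\mu_\delta(v)=\int e_v\,d\lambda$, where $\lambda$ is any finite Borel measure on $\Omega$ and $e_v$ is the piecewise linear hat function at $v$. The mass measure is the part of $\lambda$ that charges no polar set.
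\item[(c)] $\Omega=\HH$ and the mass $m$ is constant. The domains $\Omega_\delta\subset\HH$ contain the half-discs of radii $L_\delta\to\infty$ centred at $a_\delta=0$, and $|b_\delta|\ge L_\delta$. The limit is defined for all capacity times, and convergence is locally uniform in time.
\end{enumerate}
\end{corollary}

Case (a) contains the setting of \cite{P1}. Case (b) applies to length measure on a segment and to finite subcritical Liouville measures. It also shows that weak convergence of $\mu_\delta$ is not the right hypothesis, since atoms leave no trace in the limit. In case (c) the radii may grow arbitrarily fast. There we prove nothing about the behaviour as $t\to\infty$, where the model should resemble critical percolation.

Write $\PP^\mu_\delta$ and $\PP^0_\delta$ for the laws of the massive and massless explorers. The next result answers the question of \cite{P1}.

\begin{theorem}\label{thm:ac}
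For every discrete domain, all rates and all $p\in\mathbb R$,
\[
\EE^0_\delta\Big[\big(d\PP_\delta^\mu/d\PP_\delta^0\big)^p\Big]\le\exp\big(4(p^2+|p|)\,\cE_\delta\big).
\]
\end{theorem}

Finally, away from the boundary the energy bound can be dropped altogether.

\begin{theorem}\label{thm:bulk}
Let the rates take arbitrary values in $[0,\infty]$ and vanish outside a fixed compact subset of $\Omega$. Suppose that $u_\delta$ converges in $L^1_\loc(\Omega)$ to the survival probability of Brownian motion killed by a finite measure $\mu$ that charges no polar set. Then the explorer converges to massive SLE$_4$ with mass measure $\mu$, in the sense of Theorem \ref{thm:precise}(ii) and (iii).
\end{theorem}

For instance, killing the walk with certainty at about $\log(1/\delta)$ vertices, and nowhere else, produces a macroscopic mass (Example \ref{ex:coins}).

\subsection{Outline of the proof of Theorem \ref{thm:main}}

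At each step, the biases of the two explorers differ by at most the probability that a walk from the tip is killed. In Section \ref{sec:tight} we show that the squares of these probabilities sum to at most $\frac{\sqrt3}{2}\cE_\delta$ along \emph{every} trajectory. This is a lattice and massive counterpart of the argument with Hadamard's formula by which Makarov and Smirnov bound the continuum drift \cite[Section~3.2]{MS}. It gives Theorem \ref{thm:ac}, and hence tightness with no new crossing estimate. The scheme of deducing convergence from discrete absolute continuity is that of \cite{MS,CW} for loop-erased walk.

In Section \ref{sec:obs} we prove convergence of the martingale observable. The rates have no regularity, so we use $u_\delta$ as an oscillating test function. This idea, and that of recovering the limiting measure from a single solution, come from the homogenisation of perforated domains \cite{CM,DG}.

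In Section \ref{sec:char} we identify the limit. The formal computation of the drift is in \cite{MS}, and a martingale characterisation for bounded continuous mass is in \cite{P1}. Our version uses only the massless Hadamard formula. Theorem \ref{thm:bulk} is proved in Section \ref{sec:bulk}. We do not use the convergence theorem of \cite{P1} for non-zero mass.

\section{Setup}

\subsection{Domains and curves}

Let $\phi:\Omega\to\HH$ be a conformal map sending the prime ends $a,b$ to $0,\infty$. The mesh $\delta$ runs through a sequence tending to $0$. As in \cite{SS}, $\Omega_\delta$ is bounded by a simple closed lattice path, and $a_\delta,b_\delta$ are midpoints of two boundary edges. Let $\phi_\delta:\Omega_\delta\to\HH$ be conformal and send them to $0,\infty$. We assume Carath\'eodory convergence, that is, $\phi_\delta^{-1}\to\phi^{-1}$ locally uniformly in $\HH$. Constants $C$ never depend on $\delta$.

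For a simple curve $\gamma$ in $\Omega$ started at $a$, parametrise $\gamma^\HH=\phi(\gamma)$ so that its half-plane capacity is $2t$. Let $g_t$ be the Loewner maps and $W$ the driving function. On $\Omega_t=\Omega\setminus\gamma[0,t]$, set
\[
Z_t=g_t\circ\phi-W_t,\qquad h_t=\tfrac2\pi\arg Z_t-1,\qquad P_t=\tfrac1\pi\im(-1/Z_t).
\]
The Green function $G_t$ of $-\Delta$ in $\Omega_t$ satisfies Hadamard's formula
\begin{equation}\label{eq:Had}
\partial_tG_t(z,w)=-2\pi P_t(z)P_t(w).
\end{equation}
Let $T_R=\inf\{t:|\gamma^\HH(t)|=R\}$, so that $T_R\le R^2/2$.

Let $\cX$ be the Polish space of pairs $(\gamma^\HH,W)$. For $\gamma^\HH$ we use uniform convergence on $[0,\infty]$ in the spherical metric, and for $W$ locally uniform convergence. Let $(\cF_t)$ be the natural filtration, and $\PP$ the law of SLE$_4$ on $\cX$. Under $\PP$ the curve is simple, meets $\mathbb R$ only at $0$, and almost surely avoids any given point of $\HH$ \cite{RS}. It\^o's formula gives
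\begin{equation}\label{eq:Ito}
dh_t(z)=2P_t(z)\,dW_t .
\end{equation}
The map $R\mapsto T_R$ is monotone, so by scaling it is almost surely continuous at any given $R$.

\subsection{The discrete model}

Let $V$ be the set of vertices inside $\Omega_\delta$, and write $\langle f,g\rangle=\sum_{v\in V}f(v)g(v)$. Set
\[
\Delta_\delta f(v)=\frac1{\sqrt3}\sum_{w\sim v}(f(w)-f(v)),\qquad
\cD(f,g)=\frac1{\sqrt3}\sum_{xy}(f(x)-f(y))(g(x)-g(y)),
\]
where the last sum is over edges with an endpoint in $V$. Functions on vertices are extended linearly to each triangle. If $g$ vanishes on $\partial\Omega_\delta$, then $\cD(f,g)=-\langle\Delta_\delta f,g\rangle=\int\nabla f\cdot\nabla g$. Put $\cD_\mu(f,g)=\cD(f,g)+\langle\mu_\delta,fg\rangle$ and $\cD_\mu(f)=\cD_\mu(f,f)$. Expanding edge by edge gives
\begin{equation}\label{eq:ground}
\cD_\mu(\chi f)=\cD_\mu(f,\chi^2f)+\frac1{\sqrt3}\sum_{xy}f(x)f(y)(\chi(x)-\chi(y))^2 .
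\end{equation}
Rates are finite until Section \ref{sec:bulk}.

The vertices on the clockwise arc from $a_\delta$ to $b_\delta$ have sign $+1$, and the other boundary vertices have sign $-1$. The explorer starts at $\gamma_\delta(0)=a_\delta$. After $n$ steps it is at the midpoint of an edge whose endpoints have opposite signs. Let $v_{n+1}$ be the third vertex of the triangle ahead, and $V_n$ the set of vertices that have no sign yet. Let $h^\mu_{\delta,n}$ equal the signs off $V_n$ and solve $\Delta_\delta h=\mu_\delta h$ on $V_n$.

If $v_{n+1}\in V_n$, it receives the sign $+1$ with probability $(1+h^\mu_{\delta,n}(v_{n+1}))/2$, and $-1$ otherwise. The path then passes through the centre of the triangle to the midpoint of its other edge with opposite signs. It reaches $b_\delta$ after a finite number $N$ of steps.

Let $h_{\delta,n}$ be the analogue of $h^\mu_{\delta,n}$ for zero rates. Let $u_{\delta,n}(v)$ be the probability that the walk from $v$ leaves $V_n$ before being killed, and put $k_{\delta,n}=1-u_{\delta,n}$. Thus $u_{\delta,0}=u_\delta$. Since $h^\mu_{\delta,n}$ is the expected sign found by the walk, counted as $0$ if it is killed,
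\begin{equation}\label{eq:basic}
|h^\mu_{\delta,n}|\le u_{\delta,n},\qquad |h^\mu_{\delta,n}-h_{\delta,n}|\le k_{\delta,n}\le k_{\delta,0}.
\end{equation}
If $v_{n+1}\in V_n$, two of its six neighbours carry opposite signs, so
\begin{equation}\label{eq:elliptic}
|h^\mu_{\delta,n}(v_{n+1})|\le 2/3 .
\end{equation}
The increment $h^\mu_{\delta,n+1}-h^\mu_{\delta,n}$ is a predictable multiple of the new sign minus its conditional mean. Hence $h^\mu_{\delta,n}(v)$ is a $\PP^\mu_\delta$-martingale for each $v$.

We write $(\gamma_\delta^\HH,W^\delta)\in\cX$ for the image of the path under $\phi_\delta$ and its driving function. We write $t_\delta(n)$ for the capacity time of step $n$, and $Z_{\delta,n}$ for the centred Loewner map at that time. Our input on the massless model is the following.

\begin{theorem}[{\cite[Theorem 3.3, Lemma 4.2, Corollary 4.3]{SS}}]\label{thm:SS}
(i) Under $\PP_\delta^0$, the pair $(\gamma^\HH_\delta,W^\delta)$ converges in law to $\PP$.

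(ii) For each $\eps>0$ there is $r$ such that $|h_{\delta,n}(v)-\frac2\pi\arg Z_{\delta,n}(v)+1|<\eps$ whenever $n<N$ and $v\in V$ is at distance more than $r\delta$ from $\partial\Omega_\delta\cup\gamma_\delta[0,n]$.
\end{theorem}

The two coordinates in (i) are treated separately in \cite{SS}. They converge jointly because, by the kernel theorem, in any joint limit the curve is driven by the limit of $W^\delta$.

Finally, let $\cE_\delta(R)$ be the part of the sum $\cE_\delta$ that comes from $\{|\phi_\delta(v)|\le R\}$. We consider the two hypotheses
\[
\text{(H)}\quad\sup_\delta\cE_\delta<\infty,\qquad\qquad
\text{(H$_\loc$)}\quad\sup_\delta\cE_\delta(R)<\infty\ \text{ for every }R<\infty .
\]

\section{Absolute continuity and tightness}\label{sec:tight}

In this section we omit $\delta$ from $k_{\delta,n}$.

\subsection{An energy inequality along the path}

\begin{lemma}\label{lem:energy}
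Along every trajectory,
\[
\sum_{j<N}k_j(v_{j+1})^2\le\tfrac{\sqrt3}2\,\cE_\delta .
\]
More generally, if $l\le n$ and $\chi=1$ on $V_l\setminus V_n$, then $\sum_{l\le j<n}k_j(v_{j+1})^2\le\frac{\sqrt3}2\cD_\mu(\chi k_l)$.
\end{lemma}

\begin{proof}
The function $k_j$ is supported in $V_j$, where it solves $-\Delta_\delta k_j+\mu_\delta k_j=\mu_\delta$. Therefore
\begin{equation}\label{eq:weak}
\cD_\mu(k_j,f)=\langle\mu_\delta,f\rangle\quad\text{for all $f$ supported in }V_j .
\end{equation}
So for $j\ge l$, $k_j$ is the $\cD_\mu$-orthogonal projection of $k_l$ onto the functions supported in $V_j$. These spaces decrease with $j$, so the increments $k_j-k_{j+1}$ are orthogonal.

The increment $k_j-k_{j+1}$ equals $k_j(v_{j+1})$ at $v_{j+1}$. It vanishes at the two endpoints of the edge containing $\gamma_\delta(j)$, which are neighbours of $v_{j+1}$. Keeping only these two edges in the Dirichlet form, we get
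\[
\frac2{\sqrt3}\sum_{l\le j<n}k_j(v_{j+1})^2\le\sum_{l\le j<n}\cD_\mu(k_j-k_{j+1})=\cD_\mu(k_l-k_n)\le\cD_\mu(\chi k_l).
\]
The last inequality holds because $(1-\chi)k_l$ is supported in $V_n$. For the first claim take $l=0$ and $\chi=1$, and note that $\cD_\mu(k_0)=\cE_\delta$ by \eqref{eq:weak}.
\end{proof}

To localise this bound we use the cutoff $\chi_R(v)=\min\{1,(2-|\phi_\delta(v)|/R)^+\}$.

\begin{lemma}\label{lem:cutoff}
There is an absolute constant $C$ such that $\cD_\mu(\chi_Rk_n)\le\cE_\delta(2R)+C$ for all $n$ and $R$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ground} with $f=k_n$. By \eqref{eq:weak}, the first term is $\langle\mu_\delta,\chi_R^2k_n\rangle\le\cE_\delta(2R)$. An edge $xy$ contributes to the second term only if $x,y\in V$ and one endpoint, say $x$, has $|\phi_\delta(x)|<2R$. Such an edge is at distance at least $\sqrt3\delta/2$ from $\partial\Omega_\delta$. By Koebe's distortion theorem it contributes at most $C\delta^2|\phi'_\delta(x)|^2/R^2$.

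By Koebe's quarter theorem, the discs with centres $\phi_\delta(x)$ and radii $\delta|\phi_\delta'(x)|/8$ are disjoint and lie in $\HH$. Those with $|\phi_\delta(x)|<2R$ therefore lie in $B(0,4R)$. Comparing areas bounds the sum by an absolute constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ac} and tightness}

The next lemma is a standard likelihood-ratio estimate.

\begin{lemma}\label{lem:LR}
Let $\PP_1,\PP_2$ be the laws of two explorers that choose new signs with conditional means $x_n,y_n\in[-\frac23,\frac23]$ respectively. Suppose that $\sum_n(x_n-y_n)^2\le S$ along every trajectory. Then
\[
\EE_1\big[(d\PP_2/d\PP_1)^p\big]\le\exp\big(\tfrac92(p^2+|p|)S\big)\qquad\text{for all }p\in\mathbb R.
\]
In particular the total variation distance between $\PP_1$ and $\PP_2$ is at most $(e^{27S}-1)^{1/2}$.
\end{lemma}

\begin{proof}
If $s_n$ is the new sign, the logarithm of the density is the sum of the terms $\xi_n=\log\frac{1+s_ny_n}{1+s_nx_n}$. We have $|\xi_n|\le3d_n$, where $d_n=|x_n-y_n|$. Let $\bar\xi_n$ be the conditional mean of $\xi_n$ under $\PP_1$. By Hoeffding's lemma, the conditional mean of $e^{p\xi_n}$ is at most $\exp(p\bar\xi_n+\frac92p^2d_n^2)$.

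The conditional mean of $e^{\xi_n}$ is $1$. So Jensen's inequality and the case $p=1$ give $-\frac92d_n^2\le\bar\xi_n\le0$. Hence $\exp\sum_{j<n}\big(p\xi_j-\frac92(p^2+|p|)d_j^2\big)$ is a supermartingale, which proves the bound. The last claim follows from the case $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
By \eqref{eq:basic}, \eqref{eq:elliptic} and Lemma \ref{lem:energy}, Lemma \ref{lem:LR} applies with $S=\frac{\sqrt3}2\cE_\delta$. It remains to note that $9\sqrt3/4<4$.
\end{proof}

Let $\sigma_R=\min\{n:|\phi_\delta(\gamma_\delta(n))|>R\}$. Let $\PP^{\mu,R}_\delta$ be the law of the explorer that follows the massive rule up to time $\sigma_R$ and the massless rule afterwards. Set $\PP_\delta^{\mu,\infty}=\PP^\mu_\delta$.

\begin{proposition}\label{prop:tight}
Assume (H$_\loc$) and $R<\infty$, or (H) and $R=\infty$. Then $\PP_\delta^{\mu,R}(A)\le C\,\PP_\delta^0(A)^{1/2}$ for all events $A$. Consequently the laws $\PP_\delta^{\mu,R}$ are tight on $\cX$, and every subsequential limit is absolutely continuous with respect to $\PP$.
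\end{proposition}

\begin{proof}
It suffices to bound the density in $L^2(\PP_\delta^0)$. The first claim is then the Cauchy--Schwarz inequality. Tightness follows from Theorem \ref{thm:SS}(i), and any limit $\QQ$ satisfies $\QQ[\Phi]\le C\PP[\Phi^2]^{1/2}$ for bounded continuous $\Phi$, hence for bounded Borel $\Phi$.

For $R=\infty$ the $L^2$ bound is Theorem \ref{thm:ac}. Let $R<\infty$, and suppose that $1\le n<\sigma_R$ and $v_{n+1}\in V_n$. The segment from $\gamma_\delta(n)$ to $v_{n+1}$ stays at distance at least $\delta/4$ from $\partial\Omega_\delta$, so its hyperbolic length is bounded. Hence $|\phi_\delta(v_{n+1})|\le C_0R$ for an absolute constant $C_0$. Lemma \ref{lem:energy} with $l=1$ and Lemma \ref{lem:cutoff} give
\[
\sum_{n<\sigma_R}k_n(v_{n+1})^2\le1+\cE_\delta(2C_0R)+C,
\]
and Lemma \ref{lem:LR} applies.
\end{proof}

\section{Scaling limit of the martingale observable}\label{sec:obs}

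\subsection{Massive harmonic functions}

Write $G_\Lambda\rho(z)=\int G_\Lambda(z,w)\rho(dw)$ for the Green potential in a domain $\Lambda$. A difference of bounded subharmonic functions is always given, at every point, the value to which its disc averages converge.

We call a Radon measure $\mu$ on $\Omega$ \emph{admissible} if it charges no polar set and there is a Borel function $u:\Omega\to[0,1]$ such that
\[
u+G_\Omega(u\mu)=1\qquad\text{and}\qquad\cE(R):=\int_{\{|\phi|<R\}}(1-u)\,d\mu<\infty\quad\text{for all }R<\infty .
\]
We put $\cE=\cE(\infty)$. Let $X$ be Brownian motion with generator $\Delta$, and $\tau_\Lambda$ its exit time from $\Lambda\subset\Omega$. By the Revuz correspondence \cite[Section~5.1]{FOT}, there is a positive continuous additive functional $A$, finite before $\tau_\Omega$, such that for $g\ge0$ and all $z$ outside a polar set,
\[
\EE_z\int_0^{\tau_\Lambda}g(X_s)\,dA_s=G_\Lambda(g\mu)(z).
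\]

\begin{lemma}\label{lem:Dir}
Let $\mu$ be admissible, and let $h$ be bounded and harmonic in a domain $\Lambda\subset\Omega$. There is a unique bounded Borel function $f$ such that $G_\Lambda(|f|\mu)$ is bounded and $f+G_\Lambda(f\mu)=h$. Outside a polar set,
\begin{equation}\label{eq:FK}
f(z)=\EE_z\Big[e^{-A_{\tau_\Lambda}}\lim_{s\uparrow\tau_\Lambda}h(X_s)\Big].
\end{equation}
\end{lemma}

\begin{proof}
This is the usual Feynman--Kac argument. Write $\tau=\tau_\Lambda$. If $f$ is a solution, then $h(X_s)-f(X_s)$ is the conditional expectation of $\int_s^\tau f(X)\,dA$ given the past. So $f(X_s)-\int_0^sf(X)\,dA$ is a martingale, and $f(X_s)-h(X_s)\to0$ as $s\uparrow\tau$. By integration by parts, $e^{-A_s}f(X_s)$ is a bounded martingale. This gives \eqref{eq:FK}, and hence uniqueness.

For $f=u$ and $\Lambda=\Omega$, the same argument gives $u(X_s)\to1$ and $\int_0^{\tau_\Omega}u(X)\,dA<\infty$. Therefore $A_{\tau_\Omega}<\infty$ almost surely, and $1-e^{-A_\tau}=\int_0^\tau e^{-(A_\tau-A_s)}dA_s$ for every $\Lambda$. By the Markov property, \eqref{eq:FK} then solves the equation outside a polar set, with $G_\Lambda(|f|\mu)\le\sup|h|$. On that polar set we define $f$ by the equation.
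\end{proof}

In particular $u$ is determined by $\mu$: it is the survival probability of Brownian motion killed by $\mu$. For $\Lambda=\Omega_t$, let $u_t$ and $h_t^\mu$ be the solutions with $h=1$ and $h=h_t$. Thus
\begin{equation}\label{eq:resolvent}
u_t+G_t(u_t\mu)=1,\qquad h_t^\mu+G_t(h_t^\mu\mu)=h_t .
\end{equation}
By \eqref{eq:FK}, $|h_t^\mu|\le u_t$, the function $u_t$ increases with $t$, and both are measurable in the curve, the time and the point.

\subsection{The limiting mass}

\begin{lemma}\label{lem:compact}
Let $U\subset\Omega$ be open and $|f_\delta|\le1$. Suppose that on each compact subset of $U$ we have $\Delta_\delta f_\delta=\mu_\delta f_\delta$ for small $\delta$. Then a subsequence converges weakly in $H^1_\loc(U)$, and strongly in $L^2_\loc(U)$, to some $f$. Along it, $\mu_\delta f_\delta\to\Delta f$ as distributions. If $g$ is the limit of another such sequence along the same subsequence, then
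\begin{equation}\label{eq:Wr}
\int(g\nabla f-f\nabla g)\cdot\nabla\eta=0\qquad\text{for all }\eta\in C_c^\infty(U).
\end{equation}
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(U)$ we have $\cD_\mu(f_\delta,\eta^2f_\delta)=0$, so \eqref{eq:ground} gives $\cD_\mu(\eta f_\delta)\le\cD(\eta,\eta)\le C$. This yields compactness. Moreover $\langle\mu_\delta f_\delta,\eta\rangle=-\cD(f_\delta,\eta)\to-\int\nabla f\cdot\nabla\eta$.

The rates cancel in $g_\delta\Delta_\delta f_\delta-f_\delta\Delta_\delta g_\delta=0$. Summing this identity against $\eta$ gives
\[
\sum_{xy}(\eta(y)-\eta(x))\Big[g_\delta(x)\big(f_\delta(y)-f_\delta(x)\big)-f_\delta(x)\big(g_\delta(y)-g_\delta(x)\big)\Big]=0 .
\]
Replace the factors $g_\delta(x)$ and $f_\delta(x)$ by their means over the two triangles adjacent to $xy$, half of the term going to each triangle. By the $H^1$ bounds this costs $O(\delta)$. The sum becomes a constant times $\int(g_\delta\nabla f_\delta-f_\delta\nabla g_\delta)\cdot\nabla\eta_\delta$, where $\eta_\delta$ interpolates $\eta$. Each product has a strongly convergent factor, so \eqref{eq:Wr} follows.
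\end{proof}

We say that deterministic trajectories $\gamma_\delta$ and integers $n_\delta$ \emph{converge to $(\gamma,t)$} if $t_\delta(n_\delta)\to t<\infty$ and $(\gamma_\delta^\HH,W^\delta)\to(\gamma^\HH,W)$, where $\gamma^\HH$ is driven by $W$, is simple, and meets $\mathbb R$ only at $0$. Then $Z_{\delta,n_\delta}\to Z_t$ locally uniformly in $\Omega_t$, and Lemma \ref{lem:compact} applies in $U=\Omega_t$. If $n_\delta=0$, no condition on the trajectories is needed. The next lemma shows that boundary values are not lost in the limit.

\begin{lemma}\label{lem:bdry}
Assume (H$_\loc$). If $(\gamma_\delta,n_\delta)$ converges to $(\gamma,t)$ and $u_{\delta,n_\delta}\to\hat u$ in $L^1_\loc(\Omega_t)$, then $\hat u$ is subharmonic and $1-\hat u=G_t(\Delta\hat u)$.
\end{lemma}

\begin{proof}
Subharmonicity follows from Lemma \ref{lem:compact}. Every triangle crossed by $\gamma_\delta[0,n_\delta]$ has three signed vertices. So the interpolation of $\chi_Rk_{\delta,n_\delta}$ vanishes on $\partial\Omega_\delta\cup\gamma_\delta[0,n_\delta]$. Its Dirichlet integral is bounded by Lemma \ref{lem:cutoff}. Transport Hardy's inequality $\int_\HH w^2/y^2\le4\int_\HH|\nabla w|^2$, valid for $w\in H_0^1(\HH)$, by the map $Z_{\delta,n_\delta}$. Fatou's lemma then gives
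\[
\int_{\Omega_t\cap\{|\phi|<R\}}(1-\hat u)^2\,\frac{|Z_t'|^2}{(\im Z_t)^2}<\infty\qquad\text{for every }R .
\]
By the Riesz decomposition, $1-\hat u=G_t(\Delta\hat u)+H\circ Z_t$, where $H$ is harmonic in $\HH$ and $0\le H\circ Z_t\le1-\hat u$. Hence $H^2/y^2$ is integrable on bounded subsets of $\HH$. The boundary values of the bounded function $H$ therefore vanish almost everywhere, and $H=0$.
\end{proof}

\begin{proposition}\label{prop:mass}
Assume (H$_\loc$) and $u_\delta\to u$ in $L^1_\loc(\Omega)$. Then $\{u=0\}$ is polar and $\log u\in H^1_\loc(\Omega)$. The measure $\mu=\Delta u/u$ is admissible, with survival probability $u$. Moreover $\cE\le\liminf\cE_\delta$ and $\mu(\Omega)\le\liminf\sum_v\mu_\delta(v)$.
\end{proposition}

\begin{proof}
The measures $\nu_\delta=\mu_\delta u_\delta$ converge vaguely to $\nu=\Delta u$. Lemma \ref{lem:bdry} with $t=0$ gives $1-u=G_\Omega\nu$. In particular $u\not\equiv0$, and $\nu$ charges no polar set because its potential is bounded.

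We claim that $\limsup u_\delta(v_\delta)\le u(z)$ whenever $v_\delta\to z\in\Omega$. Run a simple random walk from $v_\delta$ for $\lfloor s\delta^{-2}\rfloor$ steps, stopped on leaving $B(z,r)$. Since $u_\delta$ is subharmonic, the local central limit theorem gives $\limsup u_\delta(v_\delta)\le\sup_{B(z,r)}u+o(1)$ as $s\to0$. Now let $r\to0$ and use the upper semicontinuity of $u$.

Let $\eta:\Omega\to[0,1]$ be continuous with compact support in $\{|\phi|<R\}$. By the claim and Fatou's lemma for weakly converging measures,
\[
\int\eta\,\frac{1-u}{u+\eps}\,d\nu\le\liminf\Big\langle\nu_\delta,\eta\,\frac{1-u_\delta}{u_\delta+\eps}\Big\rangle\le\liminf\cE_\delta(R).
\]
Letting $\eps\to0$ and $\eta\uparrow1$ shows that $\nu(\{u=0\})=0$ and $\cE(R)\le\liminf\cE_\delta(R)$. Hence $\mu=\nu+(1-u)\mu$ is Radon and admissible. The same argument with $1/(u+\eps)$ bounds $\mu(\Omega)$.

Finally, test $\Delta u=\nu$ against $\eta^2/(u+\eps)$ with $\eta\in C_c^\infty(\Omega)$. This is legitimate because the mollifications of $u$ converge boundedly, pointwise and in $H^1_\loc$. After the Cauchy--Schwarz inequality we get
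\[
\int\eta^2|\nabla\log(u+\eps)|^2\le2\int\eta^2d\mu+4\int|\nabla\eta|^2 .
\]
Since $u\not\equiv0$, Poincar\'e's inequality shows that $\log(u+\eps)$ is bounded in $H^1_\loc$. So $\log u\in H^1_\loc$. The quasi-continuous function $\log(u+\eps)/\log\eps$ equals $1$ on $\{u=0\}$ and tends to $0$ in $H^1_\loc$. Thus this set has zero capacity.
\end{proof}

\subsection{Convergence of the observable}

\begin{proposition}\label{prop:obs}
In the setting of Proposition \ref{prop:mass}, if $(\gamma_\delta,n_\delta)$ converges to $(\gamma,t)$, then $h^\mu_{\delta,n_\delta}\to h^\mu_t$ in $L^1_\loc(\Omega_t)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact} we may assume that $h^\mu_{\delta,n_\delta}\to f$ and $u_{\delta,n_\delta}\to\hat u$. By \eqref{eq:basic}, the functions $u_{\delta,n_\delta}\pm h^\mu_{\delta,n_\delta}$ are non-negative solutions of the massive equation. So each of their limits $w=\hat u\pm f$ is bounded and subharmonic, and $\Delta w$ is a measure that charges no polar set.

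Test $\Delta w$ against $\eta u$ and $\Delta u$ against $\eta w$, again by mollification, and subtract. By \eqref{eq:Wr} we obtain $u\,\Delta w=w\,\Delta u=uw\mu$. Since $\{u=0\}$ is polar, $\Delta w=w\mu$. Hence $\Delta\hat u=\hat u\mu$ and $\Delta f=f\mu$.

Lemma \ref{lem:bdry} now gives $1-\hat u=G_t(\hat u\mu)$. By \eqref{eq:basic} and Theorem \ref{thm:SS}(ii), we have $|f|\le\hat u$ and $|f-h_t|\le1-\hat u$. The function $f-h_t+G_t(f\mu)$ is therefore harmonic and dominated in absolute value by the potential $2G_t(\hat u\mu)$. So it vanishes, and $f=h^\mu_t$ by Lemma \ref{lem:Dir}.
\end{proof}

\section{Characterisation of the limiting curve}\label{sec:char}

\subsection{Massive SLE$_4$ with a measure as mass}

Let $\mu$ be admissible. By Fubini's theorem, $\mu(\gamma)=0$ holds $\PP$-almost surely.

\begin{lemma}\label{lem:drift}
Suppose that $\mu(\gamma)=0$ and $T\le T_R$. Then
\[
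2\pi\int_0^T\Big(\int P_tu_t\,d\mu\Big)^2dt\le\int(u_T-u_0)\,d\mu\le\min\{\cE,\ \cE(2R)+10\}.
\]
\end{lemma}

\begin{proof}
Let $s<t$ and $w=u_t-u_s\ge0$. By \eqref{eq:resolvent}, $w+G_t(w\mu)=(G_s-G_t)(u_s\mu)$ in $\Omega_t$. Integrate against $u_t\mu$. By the symmetry of $G_t$ and \eqref{eq:resolvent}, the left-hand side gives $\int w\,d\mu$. So \eqref{eq:Had} yields
\[
\int(u_t-u_s)\,d\mu=2\pi\int_s^t\Big(\int P_ru_s\,d\mu\Big)\Big(\int P_ru_t\,d\mu\Big)dr\ge2\pi\int_s^t\Big(\int P_ru_s\,d\mu\Big)^2dr .
\]
Sum over a dyadic partition of $[0,T]$ and refine it. By monotone convergence we get the first inequality with $u_{r-}$ in place of $u_r$. These two functions agree $dr\otimes\mu$-almost everywhere, since $u_r(z)$ is monotone in $r$.

For the second inequality put $w=u_T-u_0\le1-u_0$. It suffices to show that $\int_{\{|\phi|\ge2R\}}w\,d\mu\le10$. By conformal invariance we may take $\Omega=\HH$ and $\phi(z)=z$. In $\HH\cap\{|z|>R\}$ we have $\Delta w=w\mu\ge0$. By \eqref{eq:FK}, $w$ is at most the harmonic measure of the curve. Extended by zero to the lower half-plane, $w$ is therefore subharmonic in $\{|z|>R\}$, with values in $[0,1]$. So the Green potential of $w\mu$ in that region is at most $1$. Letting the pole tend to infinity gives
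\[
\frac1{2\pi}\int_{\{|z|>R\}}\log(|z|/R)\,w\,d\mu\le1,
\]
and $2\pi/\log2<10$.
\end{proof}

Since $|h^\mu_t|\le u_t$, the drift $F_t$ in \eqref{eq:SDE} is defined for almost every $t$, and
\begin{equation}\label{eq:Fbound}
\int_0^TF_t^2\,dt\le\frac\pi2\int(u_T-u_0)\,d\mu
\end{equation}
is bounded by a deterministic constant for $T\le T_R$. We define \emph{massive SLE$_4$ with mass measure $\mu$} as the law $\QQ^\mu$ whose density with respect to $\PP$ on $\cF_{T_R}$ is
\[
M_R=\exp\Big(-\frac14\int_0^{T_R}F_t\,dW_t-\frac18\int_0^{T_R}F_t^2\,dt\Big).
\]
By Novikov's criterion and Girsanov's theorem, these laws are consistent and solve \eqref{eq:SDE} up to time $\lim_RT_R$. If $\cE<\infty$ we may take $R=\infty$, and $\QQ^\mu$ is a law on $\cX$ equivalent to $\PP$. The law of $\gamma^\HH$ depends only on the image of $\mu$ under $\phi$, so the construction is conformally covariant.

\subsection{Martingale characterisation}

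\begin{proposition}\label{prop:char}
Let $\QQ\ll\PP$, $R<\infty$ and $T=T_R$. Suppose that $\int\psi\,h^\mu_{t\wedge T}\,dz$ is a $\QQ$-martingale for every $\psi\in C_c(\Omega)$. Then $\QQ=\QQ^\mu$ on $\cF_T$.
\end{proposition}

\begin{proof}
A fixed $w\in\Omega$ is almost surely off the curve, and $h^\mu_{t\wedge T}(w)$ is then the limit of its mollifications. So $Y_t(w)=h^\mu_{t\wedge T}(w)$ is a bounded martingale for every $w$.

Fix $z=\phi^{-1}(2iR)$. For $s\le T\le R^2/2$ we have $\im Z_s(z)\ge\sqrt2R$, so $P_s(z)$ is positive and bounded. For $w\ne z$, the process $G_{t\wedge T}(z,w)$ is bounded, adapted and absolutely continuous in $t$. By \eqref{eq:Had},
\[
Y_t(w)\,G_{t\wedge T}(z,w)+2\pi\int_0^{t\wedge T}Y_s(w)P_s(z)P_s(w)\,ds
\]
is a martingale. This uses only the martingale property of $Y(w)$ and Fubini's theorem, and no regularity of its paths.

Integrate against $\mu(dw)$. The first term is absolutely integrable because $G_t(u_t\mu)\le1$, and the second by Lemma \ref{lem:drift}. Adding $Y_t(z)$ and using \eqref{eq:resolvent}, we find that
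\[
h_{t\wedge T}(z)+2\int_0^{t\wedge T}P_s(z)F_s\,ds
\]
is a continuous $\QQ$-martingale.

Since $\QQ\ll\PP$, the process $W$ is a $\QQ$-semimartingale with bracket $4t$, and \eqref{eq:Ito} holds under $\QQ$. As $P_s(z)>0$, it follows that $B_t=\frac12(W_t+\int_0^tF_s\,ds)$ is a Brownian motion up to time $T$. Weight $\QQ$ by $1/M_R=\exp(\frac12\int_0^TF\,dB-\frac18\int_0^TF^2ds)$, which has mean one by \eqref{eq:Fbound}. Under the weighted law, $W/2$ is a Brownian motion up to time $T$. So that law is $\PP$ on $\cF_T$, which proves the claim.
\end{proof}

\subsection{Precise statement and proof of Theorem \ref{thm:main}}

\begin{theorem}\label{thm:precise}
Assume (H$_\loc$). Then $(u_\delta)$ is precompact in $L^1_\loc(\Omega)$. Suppose that $u_\delta\to u$. Then $\mu=\Delta u/u$ is admissible, and the following hold under $\PP^\mu_\delta$.
\begin{enumerate}
\item[(i)] For every $R<\infty$, the pair $(\gamma^\HH_\delta,W^\delta)$ stopped at $T_R$ converges in law, for the uniform norm, to $\QQ^\mu$ stopped at $T_R$.
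\item[(ii)] If (H) holds, then $(\gamma^\HH_\delta,W^\delta)$ converges in law on $\cX$ to $\QQ^\mu$, which is equivalent to $\PP$.
\item[(iii)] Suppose that (H) holds and that the massless explorers converge to SLE$_4$ in $\Omega$, as plane curves modulo reparametrisation. Then $\gamma_\delta$ converges in this sense to $\phi^{-1}(\gamma^\HH)$, where $\gamma^\HH$ has law $\QQ^\mu$.
\end{enumerate}
\end{theorem}

The extra assumption in (iii) concerns only the massless model. It holds for the bounded domains and close approximations of the endpoints considered in \cite{P1}; see also \cite{KS,Kar}.

\begin{proof}
Precompactness and admissibility are given by Lemma \ref{lem:compact} and Proposition \ref{prop:mass}.

(i) Let $\QQ$ be a subsequential limit of $\PP^{\mu,R}_\delta$. By Proposition \ref{prop:tight}, $\QQ\ll\PP$. By Skorokhod's theorem we may assume that the convergence is almost sure.

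The capacity duration of the steps tends to zero, uniformly over bounded time intervals. Otherwise a non-constant piece of the limiting curve, lying inside $\Omega$, would be a limit of pieces of diameter at most $\delta$. Let $n_\delta(t)=\min\{n:t_\delta(n)\ge t\}$. Since $R'\mapsto T_{R'}$ is continuous at $R$, it follows that $(\gamma_\delta,n_\delta(t)\wedge\sigma_R)$ converges almost surely to $(\gamma,t\wedge T_R)$.

Let $\psi\in C_c(\Omega)$ and $s<t$, and let $\Phi$ be a bounded continuous function of the pair up to time $s$. Then $\Phi$ is determined by the first $n_\delta(s)$ steps, and optional stopping gives
\[
\EE^{\mu,R}_\delta\Big[\Phi\int\psi\,\big(h^\mu_{\delta,n_\delta(t)\wedge\sigma_R}-h^\mu_{\delta,n_\delta(s)\wedge\sigma_R}\big)\,dz\Big]=0 .
\]
The observables are bounded and $\gamma$ has zero area. So Proposition \ref{prop:obs} lets us pass to the limit, and Proposition \ref{prop:char} gives $\QQ=\QQ^\mu$ on $\cF_{T_R}$. Stopping at $T_R$ is $\QQ$-almost surely continuous, and the stopped pair has the same law under $\PP^\mu_\delta$ and $\PP_\delta^{\mu,R}$. This proves (i).

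(ii) By Proposition \ref{prop:mass}, $\cE<\infty$. By Proposition \ref{prop:tight}, the laws $\PP^\mu_\delta$ are tight and any subsequential limit is absolutely continuous with respect to $\PP$. By (i), such a limit agrees with $\QQ^\mu$ on every $\cF_{T_R}$, so it equals $\QQ^\mu$.

(iii) By Proposition \ref{prop:tight}, the curves $\gamma_\delta$ are tight, and any limit $\gamma$ is absolutely continuous with respect to SLE$_4$ in $\Omega$. So $\gamma$ is a simple curve in $\Omega$, apart from its endpoints. In a joint limit with $\gamma^\HH$, each piece $\phi^{-1}(\gamma^\HH[s,t])$ with $0<s<t<\infty$ is a subarc of $\gamma$. The ends of these subarcs leave every compact subset of $\Omega$ as $s\to0$ and $t\to\infty$. Hence the subarcs exhaust $\gamma$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:examples}}

In each case we identify $\nu=\lim\mu_\delta u_\delta$ along any subsequence for which $u_\delta\to u$. The resulting $\mu$, and hence $u$, will not depend on the subsequence.

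(a) Hypothesis (H) holds. The functions $m_\delta^2$ are locally uniformly integrable, and $u_\delta\to u$ boundedly in measure. So $\nu=um^2dz$.

(b) Again (H) holds. Write $\lambda=\lambda_0+\lambda_1$, where $\lambda_0$ charges no polar set and $\lambda_1$ is carried by one. For $\eta\in C_c^\infty(\Omega)$, the sum $\langle\mu_\delta u_\delta,\eta\rangle$ is the $\lambda$-integral of the interpolation of $\eta u_\delta$. These interpolations are uniformly bounded and converge weakly in $H^1$ to $\eta u$. So their integrals converge against any measure of finite Dirichlet energy. The same is true for $\lambda_0$, which is an increasing limit of such measures \cite[Theorem~2.2.4]{FOT}. Therefore $0\le\nu-u\lambda_0\le\lambda_1$. As $\nu$ charges no polar set, $\nu=u\lambda_0$, and so $\mu=\lambda_0$.

(c) Normalise $\phi_\delta'(0)=1$. By reflection, $\phi_\delta$ is univalent in $B(0,L_\delta)$. Koebe's theorems show that $\phi_\delta$ and $\phi_\delta^{-1}$ tend to the identity uniformly on bounded sets. Thus (H$_\loc$) holds, and $\mu=m^2dz$ as in (a). By Theorem \ref{thm:precise}(i), it remains to show that $\QQ^\mu(T_R\le t)\to0$ as $R\to\infty$, for each $t$.

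Let $T=t\wedge T_R$. Then $\gamma[0,T]$ lies in the rectangle $I=[-R,R]\times[0,2\sqrt t]$. By \eqref{eq:FK}, and by comparison with the hitting time of a line separating $z$ from $I$,
\[
u_T(z)-u_0(z)\le e^{-m\operatorname{dist}(z,I)} .
\]
So \eqref{eq:Fbound} gives $\int_0^TF_s^2\,ds\le C(1+R)$, where $C$ depends on $m$ and $t$. On $\{T_R\le t\}$, the usual bounds on Loewner hulls and \eqref{eq:SDE} imply
\[
R-2\sqrt t\le\sup_{s\le T}|W_s|\le2\sup_{s\le T}|B_s|+\sqrt{Ct(1+R)} .
\]
The probability of this event tends to $0$. \qed

\medskip
Case (b) and Proposition \ref{prop:mass} give a complete classification. The subsequential limits of explorers with $\sum_v\mu_\delta(v)\le M$ are exactly the laws $\QQ^\mu$ where $\mu$ charges no polar set and $\mu(\Omega)\le M$.

\section{Arbitrary killing in the bulk}\label{sec:bulk}

We now allow $\mu_\delta(v)=\infty$, meaning that the walk is killed at $v$ with certainty. The bound \eqref{eq:elliptic} remains true. The idea is to soften the rates, and to show that the path avoids the places where this matters. We need one more fact about the massless model.

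\begin{lemma}\label{lem:onept}
Let $K\subset\Omega$ be compact and $\alpha=1/(8\pi)$. For small $\delta$, all $z\in K$ and all $r\ge\delta$,
\[
\PP^0_\delta(\text{some vertex of $B(z,r)$ receives a sign})\le Cr^\alpha .
\]
Consequently $\PP(\gamma\cap B(z,r)\ne\emptyset)\le Cr^\alpha$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex nearest to $z$, and let $G_{\delta,n}$ be the Green function of $-\Delta_\delta$ on $V_n$. The process $J_n=G_{\delta,0}(v,v)-G_{\delta,n}(v,v)$ is predictable and increasing. If $w=v_{n+1}\in V_n$, then
\[
J_{n+1}-J_n=\frac{G_{\delta,n}(v,w)^2}{G_{\delta,n}(w,w)},\qquad
h_{\delta,n+1}(v)-h_{\delta,n}(v)=\big(\pm1-h_{\delta,n}(w)\big)\frac{G_{\delta,n}(v,w)}{G_{\delta,n}(w,w)} .
\]
Since $w$ has two signed neighbours, $G_{\delta,n}(w,w)\le\sqrt3/2$. Together with \eqref{eq:elliptic}, this shows that the conditional variance of the second increment is at least half the first. As $|h_{\delta,n}|\le1$, the conditional expectation of $J_N-J_n$ given the first $n$ steps is at most $2$. Iterating gives $\EE_\delta^0[J_N^j]\le2^jj!$, so $\EE^0_\delta[e^{J_N/4}]\le2$.

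The signed vertices form a connected set that contains the boundary. If this set meets $B(z,r)$, then $G_{\delta,N}(v,v)\le\frac1{2\pi}\log(r/\delta)+C$ by the discrete Beurling estimate and the asymptotics of the Green function \cite{CS}. Also $G_{\delta,0}(v,v)\ge\frac1{2\pi}\log(1/\delta)-C$. Hence $J_N\ge\frac1{2\pi}\log(1/r)-C$, and Markov's inequality gives the first claim. The second follows from Theorem \ref{thm:SS}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Let $u$ be the survival probability of $\mu$. The discretisation of $\mu$ in Corollary \ref{cor:examples}(b) has survival probabilities converging to $u$. So Proposition \ref{prop:mass} shows that $\{u=0\}$ is polar and $\log u\in H^1_\loc$. Since $\Delta u=u\mu$, the measure $\mu$ has compact support.

\emph{Step 1: softening the rates.} The measure $\nu_\delta=\Delta_\delta u_\delta$ is non-negative and supported in a fixed compact set. Summation by parts against a smooth cutoff gives $\nu_\delta(V)\le C$. Hence $\cD(u_\delta,u_\delta)=\langle\nu_\delta,1-u_\delta\rangle\le C$.

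For $\eps>0$, set $\mu_\delta^\eps=\nu_\delta/(u_\delta+\eps)\le\mu_\delta$. These rates have sum at most $C/\eps$, and their survival probability is $(u_\delta+\eps)/(1+\eps)$. By Theorem \ref{thm:precise}, the law $\PP^\eps_\delta$ of their explorer converges to $\QQ^\eps:=\QQ^{\mu^\eps}$, where $\mu^\eps=u\mu/(u+\eps)\le\mu$. By \eqref{eq:Fbound}, the squared drift of $\QQ^\eps$ has integral at most $\frac\pi2\mu(\Omega)$. Therefore
\begin{equation}\label{eq:unif}
\QQ^\eps(A)\le C\,\PP(A)^{1/2}\qquad\text{for all events $A$, with $C$ independent of }\eps .
\end{equation}

\emph{Step 2: comparing the explorers.} Let $\tau_c$ be the first time at which a vertex with $u_\delta<c$ has a sign, and let $n<\tau_c$. Run the walk from $v\in V_n$ until it reaches a signed vertex $Y$. Couple the two killings so that the survival event $\Sigma$ for $\mu_\delta$ is contained in the survival event $\Sigma^\eps$ for $\mu^\eps_\delta$. Then
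\[
u_\delta(v)=\EE[u_\delta(Y);\Sigma],\qquad u_\delta(v)+\eps=\EE[u_\delta(Y)+\eps;\Sigma^\eps].
\]
Subtracting, and using $u_\delta(Y)\ge c$, we see that $\Sigma^\eps\setminus\Sigma$ has probability at most $(\eps/c)\,k^\eps_{\delta,n}(v)$. Here $k^\eps_{\delta,n}$ is the killing probability for $\mu^\eps_\delta$. The same quantity bounds the difference of the two observables at $v$.

By Lemma \ref{lem:energy} for $\mu_\delta^\eps$, the squared differences of the biases before $\tau_c$ sum to at most $C\eps/c^2$. Apply Lemma \ref{lem:LR} to $\PP^\eps_\delta$ and the explorer that uses $\mu_\delta$ until $\tau_c$ and $\mu_\delta^\eps$ afterwards. We obtain
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}(\PP^\mu_\delta,\PP_\delta^\eps)\le2\big(e^{C\eps/c^2}-1\big)^{1/2}+\PP^\eps_\delta(\tau_c<\infty).
\end{equation}

\emph{Step 3: the path avoids small values of $u_\delta$.} Let $K\subset\Omega$ be a closed Jordan region whose interior contains the fixed compact set carrying the rates. Near $\partial K$, the function $u$ is harmonic and positive, and $u_\delta\to u$ uniformly. By the minimum principle there is $c_0>0$ such that $u_\delta\ge c_0$ outside $K$ for small $\delta$.

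For a closed dyadic square $S$ with parent $S^*$, write $f_S$ for the mean of $f$ over $S$. Fix $j_0$ so that all squares of side at most $2^{1-j_0}$ that meet $K$ lie in an open set $U\Subset\Omega$. Let $j\ge j_0$, and suppose that a random set $\Gamma\subset K$ meets each square of side $2^{-j}$ with probability at most $C2^{-\alpha j}$. Bounding a maximum by a sum and using Poincar\'e's inequality, we get
\begin{equation}\label{eq:trace}
\EE\max_S|f_S-f_{S^*}|^2\le C\,2^{-\alpha j}\int_U|\nabla f|^2 ,
\end{equation}
where the maximum is over the squares of side $2^{-j}$ that meet $\Gamma$.

First apply \eqref{eq:trace} under $\PP$, with $f=\log u$ and $\Gamma=\gamma\cap K$. Summing over $j$ shows that the means of $\log u$ over squares meeting $\Gamma$ are almost surely bounded. By Jensen's inequality,
\[
\xi:=\inf\{u_S:\ S\text{ meets }\gamma\cap K\text{ and has side at most }2^{-j_0}\}>0\qquad\PP\text{-almost surely}.
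\]

Next apply \eqref{eq:trace} under $\PP^0_\delta$, with $f=u_\delta$ and $\Gamma$ the set of signed vertices in $K$. Sum over the scales from $2^{-j}$ down to $\delta$. The last difference, between $u_\delta(v)$ and its mean over a square of side comparable to $\delta$, obeys the same bound because $u_\delta$ is piecewise linear. So outside an event of probability at most $Cc^{-1}2^{-\alpha j/2}$, we have $|u_\delta(v)-(u_\delta)_S|\le c$ for all $v\in\Gamma$ and all $S\ni v$ of side $2^{-j}$.

For fixed $\eps$ and $c$, Theorem \ref{thm:ac} shows that the $\PP_\delta^\eps$-probability of this exceptional event also tends to $0$ as $j\to\infty$, uniformly in $\delta$. Let $c<c_0$. Outside the exceptional event, $\tau_c<\infty$ forces the path to come within $\delta$ of $S\cap K$ for some $S$ of side $2^{-j}$ with $(u_\delta)_S<2c$. Let $\delta\to0$ and then $j\to\infty$. By the portmanteau theorem and \eqref{eq:unif},
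\[
\limsup_{\delta\to0}\PP_\delta^\eps(\tau_c<\infty)\le\QQ^\eps(\xi\le2c)\le C\,\PP(\xi\le2c)^{1/2}.
\]

\emph{Step 4: conclusion.} Take $c=\eps^{1/4}$ in \eqref{eq:TV}. Then $\limsup_\delta d_{\mathrm{TV}}(\PP_\delta^\mu,\PP_\delta^\eps)\to0$ as $\eps\to0$. So, in the bounded Lipschitz metric, the distance from $\PP_\delta^\mu$ to $\QQ^\eps$ tends to $0$ when $\delta\to0$ and then $\eps\to0$. The laws $\QQ^\eps$ depend only on $\mu$, and the same argument applies to the discretisation of $\mu$, whose explorers converge to $\QQ^\mu$. Hence $\QQ^\eps\to\QQ^\mu$, and therefore $\PP^\mu_\delta\to\QQ^\mu$. The comparison is in total variation, so it applies equally to the topology of Theorem \ref{thm:precise}(iii).
\end{proof}

\begin{example}\label{ex:coins}
This is a lattice version of the ``strange term'' of Cioranescu and Murat \cite{CM}. Let $K\subset\Omega$ be a closed square, let $m>0$, and define $\ell$ by $\ell^{-2}=\frac{m^2}{2\pi}\log(1/\delta)$. For each point of $K\cap\ell\mathbb Z^2$, put an infinite rate at a nearest vertex. Put zero rates elsewhere. At each killing vertex $x$,
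\[
1=\sum_yG_{\delta,0}(x,y)\,\nu_\delta(y),\qquad G_{\delta,0}(x,x)=\frac{1+o(1)}{m^2\ell^2} .
\]
Thus $\nu_\delta(x)\le C\ell^2$. Pass to a subsequence with $\nu_\delta\to\nu$. By the convergence of discrete Green functions and their logarithmic bound \cite{CS}, $u_\delta\to u=1-G_\Omega\nu$, and the terms $y\ne x$ sum to $1-u(x)+o(1)$ uniformly in $x$. So $\nu_\delta(x)=m^2\ell^2(u(x)+o(1))$, which gives $\nu=m^2u\mathbf 1_K\,dz$. By Theorem \ref{thm:bulk}, the explorer converges to massive SLE$_4$ with mass $m$ on $K$ and zero elsewhere.
\end{example}

\begin{thebibliography}{99}
\bibitem{BBC} M. Bauer, D. Bernard and L. Cantini. Off-critical SLE(2) and SLE(4): a field theory approach. \emph{J. Stat. Mech.} (2009), P07037.
\bibitem{BHS} N. Berestycki and L. Haunschmid-Sibitz. Near-critical dimers and massive SLE. arXiv:2203.15717.
\bibitem{CS} D. Chelkak and S. Smirnov. Discrete complex analysis on isoradial graphs. \emph{Adv. Math.} 228 (2011), 1590--1630.
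\bibitem{CW} D. Chelkak and Y. Wan. On the convergence of massive loop-erased random walks to massive SLE(2) curves. \emph{Electron. J. Probab.} 26 (2021), no.~54.
\bibitem{CM} D. Cioranescu and F. Murat. A strange term coming from nowhere. In \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.
\bibitem{DG} G. Dal Maso and A. Garroni. New results on the asymptotic behavior of Dirichlet problems in perforated domains. \emph{Math. Models Methods Appl. Sci.} 4 (1994), 373--407.
\bibitem{Feng} Y. Feng. Near-critical Ising interfaces in the thermal direction: absolute continuity with respect to SLE$_3$. arXiv:2610.32860.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem{Kar} A. Karrila. Limits of conformal images and conformal images of limits for planar random curves. arXiv:1810.05608.
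\bibitem{KS} A. Kemppainen and S. Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45 (2017), 698--779.
\bibitem{MS} N. Makarov and S. Smirnov. Off-critical lattice models and massive SLEs. In \emph{XVIth International Congress on Mathematical Physics}, World Scientific, 2010. arXiv:0909.5377.
\bibitem{NW} P. Nolin and W. Werner. Asymmetry of near-critical percolation interfaces. \emph{J. Amer. Math. Soc.} 22 (2009), 797--819.
\bibitem{OAI} OpenAI. Thermal FK--Ising interfaces and massive SLE. Preprint, github.com/openai/math, 2026.
\bibitem{P1} L. Papon. Massive SLE$_4$ and the scaling limit of the massive harmonic explorer. arXiv:2307.11509.
\bibitem{P2} L. Papon. Massive SLE$_4$, massive CLE$_4$ and the massive planar GFF. arXiv:2312.11180.
\bibitem{RS} S. Rohde and O. Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005), 883--924.
\bibitem{SS} O. Schramm and S. Sheffield. Harmonic explorer and its convergence to SLE$_4$. \emph{Ann. Probab.} 33 (2005), 2127--2148.
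\end{thebibliography}

\end{document}
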